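\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\SZ}{\mathcal S_Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gt}{\mathfrak t}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\hx}{\langle\xi,x\rangle}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{\bf Equivariant Holomorphic Morse Inequalities:\\
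Arbitrary Compact Complex Manifolds\\ and Non-Abelian Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove equivariant holomorphic Morse inequalities for a torus acting on an
arbitrary compact complex manifold. The fixed points are replaced by the sets
of a Morse decomposition of the associated flow. Each set contributes a
character with finite multiplicities, and a hyperbolic invariant submanifold,
which may carry recurrent orbits, contributes an explicit term. For a
non-Abelian group, the error term is a positive combination of characters of
irreducible highest weight modules. This gives strong Morse inequalities for
the multiplicity of each irreducible representation. We also show that the weak
inequalities formed from the fixed points alone fail on a toric threefold,
which answers a question of Wu. For a smooth complete variety $M$ of dimension
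$n$, they hold for all equivariant bundles over $M\times\PP^n$ if and only if
the flow has no cycles.
\end{abstract}

\section{Introduction}

The Atiyah--Bott formula \cite{AB} holds on every compact complex manifold, but
it sees only the alternating sum of the Dolbeault cohomology groups.
Witten \cite{W} found that, for a circle action on a K\"ahler manifold, the
fixed points also bound each group separately, and Mathai and Wu \cite{MW} gave
a heat kernel proof. Wu \cite{Wu} extended these inequalities to tori and to
non-Abelian groups, and Wu and Zhang \cite{WZ} allowed non-isolated fixed
points. There are versions that involve symplectic quotients \cite{Br,Te} and
singular K\"ahler spaces \cite{Ja}. Beyond the K\"ahler case, the most general
result known to us is that of Wu \cite{Wu2}: the inequalities hold if every
orbit of the associated flow runs from one fixed point to another and these
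orbits form no cycles. This leaves three problems. First, nothing is asserted
when the flow has recurrent orbits, as it has on a Hopf manifold. Second,
although a cycle can destroy the strong inequalities, it was suggested in
\cite[Remarks 4.3, 4.4]{Wu} that the weak ones might survive. Third, the error
term in the non-Abelian inequalities \cite[Theorem 5.10]{Wu} is multiplied by
the Weyl denominator, so that its sign is lost. We address all three here.

Let $M$ be a compact complex manifold of dimension $n$ and $E$ a holomorphic
vector bundle over it. Suppose that a compact connected Lie group $G$, with
maximal torus $T$, acts holomorphically on $M$ and $E$. Since $M$ is compact,
the action extends to the complexification $G^\C$, whose Lie algebra we call
$\g$. An element $x$ of $\gt=\sqrt{-1}\,\mathrm{Lie}(T)$ defines the flow
$\phi_s=\exp(-sx)$ on $M$ and $E$. In the Hamiltonian K\"ahler case this is the
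gradient flow of a component of the moment map. In general it need not be a
gradient flow of any kind. Our aim is to estimate the representations
$H^k=H^k(M,\OO(E))$ by data located at the invariant sets of $\phi$.

Section 2 contains the inequalities for $T$ (Theorem~\ref{TORUS}). They hold
for every Morse decomposition of $\phi$ in the sense of Conley, without further
hypotheses on $M$ or on the action. In section 3 we evaluate the contribution
of a hyperbolic invariant submanifold. The result contains the torus
inequalities of \cite{W,MW,Wu,WZ} and the compact case of those of \cite{Wu2},
and it gives a holomorphic counterpart of Smale's inequalities \cite{Sm} for
flows with closed orbits. Section 4 shows that the fixed points alone do not
suffice when there is a cycle. We give a counterexample to the weak
inequalities (Proposition~\ref{CE}) and a converse of the theorem of
\cite{Wu2} for complete varieties (Theorem~\ref{CONV}). In section 5 we return
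to $G$ and prove strong inequalities for the multiplicity of each irreducible
representation (Theorem~\ref{NONAB}). These are strictly stronger than the
inequalities of \cite{Wu}, already on the flag manifold of $SU(3)$.

We write $\mathbb N$ for the non-negative integers, $\PP^n$ for complex
projective space, and $[\ ,\ ]$ for the graded commutator.

\section{Equivariant holomorphic Morse inequalities for Morse decompositions}

Only the torus $T$ is used in sections 2--4. Let $\mathcal L^*\subset\gt^*$ be
its weight lattice. We fix $x\in\gt$ and call $\hx$ the \emph{height} of
$\xi\in\mathcal L^*$.

\begin{defn}
A \emph{formal character} is a series $q=\sum_{\xi\in\mathcal L^*}q_\xi e^\xi$
with integer coefficients. It is \emph{admissible} if, for each real $c$, only
finitely many $\xi$ of height at least $c$ have $q_\xi\ne0$. For polynomials in
$t$ whose coefficients are formal characters or integers, $Q(t)\ge0$ means that
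all the integers occurring in $Q$ are non-negative. We write
$P(t)\succeq P'(t)$ if $P(t)-P'(t)=(1+t)Q(t)$ with $Q(t)\ge0$.
\end{defn}

\begin{defn}
A \emph{Morse decomposition} is a sequence $K_1,\dots,K_m$ of disjoint compact
$T^\C$-invariant subsets of $M$ with the following property. For each point $u$
outside their union there are $i<j$ such that $\phi_su$ approaches $K_i$ as
$s\to+\infty$ and approaches $K_j$ as $s\to-\infty$. The \emph{stable set}
$Y_j$ consists of the points that approach $K_j$ as $s\to+\infty$.
\end{defn}

By a theorem of Conley \cite[Ch.~II]{Co}, there is a continuous function $f$ on
$M$ which equals $j$ on $K_j$ and strictly decreases along all orbits outside
$\bigcup K_j$. After averaging, $f$ is $T$-invariant. Put
\[
V_j=\{f<j+\tfrac12\},\qquad
U_j=\bigcup_{s\ge0}\phi_{-s}V_j=Y_1\cup\dots\cup Y_j .
\]
These sets are open, $U_0=\emptyset$, $U_m=M$, and
$\phi_s(\overline{V_j})\subset V_j$ for $s>0$.

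For a $T$-invariant open set $O$, let $\Omega(O)_\xi$ be the Dolbeault complex
of smooth $E$-valued $(0,*)$-forms of weight $\xi$ on $O$, where $g\in T$ acts
by $(g^{-1})^*$. For an invariant open subset $O'\subset O$, the relative
complex is $\Omega^k(O)_\xi\oplus\Omega^{k-1}(O')_\xi$, with differential
$(\alpha,\beta)\mapsto(\db\alpha,\alpha|_{O'}-\db\beta)$. We denote the
cohomology groups by $H^k(O)_\xi$ and $H^k(O,O')_\xi$, and their direct sums
over $\xi$ by $H^k(O)$ and $H^k(O,O')$. Thus $H^k(M)=H^k$. By excision,
$H^k(O,O')$ depends only on the locally closed set $O\setminus O'$. We define
\[
\HH^k(K_j)=H^k(U_j,U_{j-1}),\qquad
\mathcal M_j(t)=\sum_kt^k\ch\HH^k(K_j).
\]
This is a Dolbeault analogue of the cohomological Conley index of $K_j$.

\begin{defn}
A connected compact $T$-invariant complex submanifold $Z\subset M$ is
\emph{hyperbolic} if its normal bundle is a direct sum $N=N^+\oplus N^-$ of
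$T$-invariant holomorphic subbundles such that $\|\phi_s|_{N^+}\|$ and
$\|\phi_{-s}|_{N^-}\|$ tend to $0$ as $s\to+\infty$. Its \emph{index} is
$n_Z=\rk N^-$. We set
\[
\SZ=\bigoplus_{a,b\ge0}\Sym^a(N^+)^*\otimes\Sym^bN^-\otimes\det N^-,\qquad
\mathcal P_Z(t)=t^{n_Z}\sum_kt^k\ch H^k(Z,\OO(E\otimes\SZ)),
\]
where cohomology is taken summand by summand. We call $Z$ \emph{linearizable}
if, near $Z$, the pair $(M,E)$ is $T$-equivariantly biholomorphic to the total
space of $N$ with the pull-back of $E|_Z$, by a map inducing the identity on
$N$ and on $E|_Z$.
\end{defn}

No condition is imposed on the flow inside $Z$.

\begin{thm}\label{TORUS}
Let $T$ act holomorphically on a compact complex manifold $M$ and on a
holomorphic vector bundle $E$ over it, and let $K_1,\dots,K_m$ be a Morse
decomposition.
\begin{enumerate}
\item Each $\HH^k(K_j)$ has finite multiplicities and an admissible character.
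It is the cohomology of a pair of open sets contained in any prescribed
neighborhood of $K_j$.
\item For some $Q(t)\ge0$,
\begin{equation}\label{general}
\sum_{j=1}^m\mathcal M_j(t)=\sum_{k=0}^nt^k\ch H^k+(1+t)Q(t).
\end{equation}
\item If $K_j$ is a hyperbolic submanifold $Z$, then all multiplicities in
$\mathcal P_Z(t)$ are finite and $\mathcal P_Z(t)\succeq\mathcal M_j(t)$.
Equality holds if $Z$ is linearizable.
\end{enumerate}
In particular, if the Morse decomposition consists of hyperbolic submanifolds,
then
\begin{equation}\label{strong}
\sum_Zt^{n_Z}\sum_kt^k\ch H^k(Z,\OO(E\otimes\SZ))\ \succeq\
\sum_{k=0}^nt^k\ch H^k .
\end{equation}
\end{thm}

\begin{rmk}
Comparing coefficients in the strong inequalities (\ref{strong}) gives the weak
inequalities
\begin{equation}\label{weak}
\ch H^k\le\sum_Z\ch H^{k-n_Z}(Z,\OO(E\otimes\SZ)).
\end{equation}
If only some of the $K_j$ are hyperbolic submanifolds, part 3 can be
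substituted in (\ref{general}) for those. For the others we claim no formula.
\end{rmk}

\begin{rmk}\label{OLD}
Suppose that $x$ lies in an action chamber, that is, no weight of the normal
bundle of the fixed-point set $M^T$ has height zero. Then each component of
$M^T$ is hyperbolic, $N^\pm$ being the sum of the weight subbundles of positive,
respectively negative, height. An isolated fixed point $p$ is linearizable, by
averaging a chart and a frame over $T$. If its isotropy weights are
$\lambda_1,\dots,\lambda_n$, then $\mathcal P_p(t)=t^{n_p}\chi_p$, where
\begin{equation}\label{chi}
\chi_p=\ch E_p\prod_{\langle\lambda_i,x\rangle>0}\ \sum_{k\ge0}e^{-k\lambda_i}
\prod_{\langle\lambda_i,x\rangle<0}\ \sum_{k\ge1}e^{k\lambda_i}.
\end{equation}
In the Hamiltonian K\"ahler case the components of $M^T$, ordered by critical
value, form a Morse decomposition. Then (\ref{strong}) is
\cite[Theorem 2.2]{Wu} and its extension in \cite{WZ}. Under the hypotheses of
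\cite{Wu2}, with $M$ compact and $x$ integral, the same is true after refining
the partial order on the components to a total one.
\end{rmk}

As in \cite{Wu2}, we filter $M$ by stable sets. These need not be analytic now,
so finiteness has to come from another source. We obtain it from a compact
operator, in the manner of Cartan and Serre \cite{CS}. Compact operators on
cohomology with supports are used for a similar purpose in the $p$-adic theory
of Boxer and Pilloni \cite{BP}. For the de Rham complex, Morse inequalities
were derived from the spectrum of a flow by Dang and Rivi\`ere \cite{DR}; see
also \cite{Me}.

For $y$ in the Lie algebra of the complexified group, let $\vartheta(y)$ be the
derivative of $\exp(-sy)^*$ at $s=0$, acting on $E$-valued $(0,*)$-forms.
Cartan's formula gives $\vartheta(y)=\vartheta'(y)+[\db,\iota(y)]$. Here
$\iota(y)$ is contraction with the $(0,1)$-part of the generating vector field,
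and $\vartheta'(y)$ is the holomorphic differential operator by which $y$ acts
on $\OO(E)$, applied to the coefficients of the $d\bar z^I$. The map
$\vartheta'$ is complex linear and $\iota$ is antilinear. For $h\in\gt$ we have
$\vartheta(\sqrt{-1}h)=\sqrt{-1}\langle\xi,h\rangle$ on forms of weight $\xi$.
Hence, on such forms,
\begin{equation}\label{cartan}
\vartheta'(h)=\langle\xi,h\rangle+[\db,\iota(h)],\qquad
\vartheta(h)=\langle\xi,h\rangle+2[\db,\iota(h)].
\end{equation}
Call a $T$-invariant open set $V$ \emph{forward invariant} if
$\phi_sV\subset V$ for $s\ge0$, and put $\hat V=\bigcup_{s\ge0}\phi_{-s}V$.
Integrating (\ref{cartan}), we find on $\Omega(V)_\xi$
\begin{equation}\label{homotopy}
\phi_s^*=e^{s\hx}+\Bigl[\db,\ 2\int_0^se^{(s-\sigma)\hx}\,
\phi_\sigma^*\,\iota(x)\,d\sigma\Bigr]\qquad(s\ge0).
\end{equation}
These formulas and the next lemma hold on any complex manifold with an action
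of $T^\C$, compact or not.

\begin{lemma}\label{FLOW}
Let $V'\subset V$ be forward invariant open sets.
\begin{enumerate}
\item Restriction gives isomorphisms $H^*(\hat V)\cong H^*(V)$ and
$H^*(\hat V,\hat V')\cong H^*(V,V')$.
\item If $\phi_1(\overline{V'}\cap V)\subset V'$, then $H^*(V,V')_\xi$ is the
cohomology of the complex of forms in $\Omega(V)_\xi$ that vanish on $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $V^l=\phi_{-l}V$ for $l\in\mathbb N$. By (\ref{homotopy}), the
restriction $H^*(V^{l+1})_\xi\to H^*(V^l)_\xi$ followed by the isomorphism
$\phi_1^*\colon H^*(V^l)_\xi\to H^*(V^{l+1})_\xi$ is the non-zero scalar
$e^{\hx}$. So all these restrictions are isomorphisms. The first assertion now
follows from the exact sequence
\[
0\to\Omega(\hat V)_\xi\to\prod_l\Omega(V^l)_\xi\to\prod_l\Omega(V^l)_\xi\to0,
\]
where the third arrow is $(\alpha_l)\mapsto(\alpha_l-\alpha_{l+1}|_{V^l})$. To
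see that this arrow is onto, let $\kappa_l$ be the partial sums of an invariant
partition of unity subordinate to $\{V^l\}$. Then $(\beta_l)$ is the image of
$\alpha_l=\sum_{i\ge l}(1-\kappa_i)\beta_i-\sum_{i<l}\kappa_i\beta_i$. The
assertion on pairs follows by the five lemma.

2. It suffices to show that the cokernel of $\Omega(V)_\xi\to\Omega(V')_\xi$ is
acyclic. By (\ref{homotopy}), $\phi_1^*$ acts on its cohomology as a non-zero
scalar. On the other hand, if $\alpha\in\Omega(V')_\xi$, then $\phi_1^*\alpha$
is defined on a neighborhood of $\overline{V'}\cap V$. An invariant cut-off
function therefore extends it from $V'$ to $V$. So $\phi_1^*$ is zero on the
cokernel.
\end{proof}

\begin{lemma}\label{RIESZ}
Let $(\CC,\db)$ be a bounded complex and $\BB$ a graded Hilbert space. Let
$r\colon\CC\to\BB$ and $A\colon\BB\to\CC$ be linear maps of degree $0$. Assume
that $rA$ is compact and that $Ar$ is a chain map which acts on $H^*(\CC)$ as a
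scalar $\lambda\ne0$. Let $\Theta\subset\C\setminus\{0\}$ be a finite set
containing $\lambda$, and let $F$ be the sum of the generalized eigenspaces of
$rA$ for the elements of $\Theta$. Then $F$, with the differential
$r\db A\,(rA|_F)^{-1}$, is a finite dimensional complex with cohomology
$H^*(\CC)$.
\end{lemma}

\begin{proof}
Let $\psi(z)=\prod_{\mu\in\Theta}(1-z/\mu)^l$. For large $l$, Riesz--Schauder
theory shows that $F=\ker\psi(rA)$ is finite dimensional and maps bijectively
onto the cokernel of $\psi(rA)$. The maps $r$ and $A$ intertwine $\psi(Ar)$ and
$\psi(rA)$. Since $\psi(0)=1$, the operators $Ar$ and $rA$ are invertible on the
respective kernels and cokernels. So $r$ identifies the two kernels, and also
the two cokernels. Consequently
$\CC=\ker\psi(Ar)\oplus\operatorname{im}\psi(Ar)$ as complexes. The chain map
$\psi(Ar)$ is bijective on the second summand and zero on its cohomology, so
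this summand is acyclic. Finally, the inverse of $r\colon\ker\psi(Ar)\to F$ is
$A(rA|_F)^{-1}$.
\end{proof}

We also use the standard parametrix of an elliptic complex (see \cite{AB}).
Given invariant Hermitian metrics and $\delta>0$, there is a properly supported
$T$-invariant pseudodifferential operator $P$, lowering the degree of forms by
one, such that
\begin{equation}\label{param}
R=1-[\db,P]
\end{equation}
has a smooth kernel and the kernels of $P$ and $R$ are supported at distance
less than $\delta$ from the diagonal. One composes $\db^*$ with a parametrix of
the Dolbeault Laplacian, cuts off the kernel and averages over $T$. The symbolic
construction is local and can be done with parameters. So if the holomorphic
structures vary smoothly, the kernel of $R$ can be taken to vary smoothly.

\begin{proof}[Proof of parts 1 and 2 of Theorem~\ref{TORUS}]
Choose $\delta$ so that the closed $\delta$-neighborhood $B$ of
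$\phi_1(\overline{V_j})$ lies in $V_j$. Let $\BB$ be the space of $L^2$ forms on
$B$, extended by zero, and let $r$ be restriction from $V_j$ to $B$. Put
$A\beta=(\phi_1^*R\beta)|_{V_j}$. The operator $rA$ commutes with $T$, and it is
compact because its kernel is smooth. On $\Omega(V_j)_\xi$ we have
$Ar=\phi_1^*-[\db,\phi_1^*P]$, which acts on cohomology as $e^{\hx}$. By
Lemma~\ref{RIESZ}, $\dim H^*(V_j)_\xi$ is at most the algebraic multiplicity of
$e^{\hx}$ as an eigenvalue of $rA$ on $\BB_\xi$. Therefore
$\sum_{\hx\ge c}\dim H^*(V_j)_\xi$ is at most the total multiplicity of the
eigenvalues of $rA$ of modulus at least $e^c$, which is finite. By
Lemma~\ref{FLOW}, $H^k(U_j)$ has an admissible character. The exact sequence
\begin{equation}\label{les}
\cdots\to\HH^k(K_j)\to H^k(U_j)\to H^k(U_{j-1})\to\HH^{k+1}(K_j)\to\cdots
\end{equation}
shows that $\HH^k(K_j)$ has one too.

For $s\ge0$ let $V'=\phi_{-s}V_{j-1}$ and $V=V'\cup\phi_sV_j$. Then
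$\HH^*(K_j)\cong H^*(V,V')$ by Lemma~\ref{FLOW}. The set $V\setminus V'$ lies in
the compact set $\{f\circ\phi_{-s}\le j+\frac12,\ f\circ\phi_s\ge j-\frac12\}$,
and these compact sets decrease to $K_j$ as $s\to\infty$. Excision completes the
proof of part 1.

Let $I^k_j$ be the image of $H^k(U_{j-1})\to\HH^{k+1}(K_j)$. By (\ref{les}),
\[
\ch\HH^k(K_j)=\ch H^k(U_j)-\ch H^k(U_{j-1})+\ch I_j^k+\ch I_j^{k-1}.
\]
Multiplying by $t^k$ and summing over $j$ and $k$, we obtain (\ref{general})
with
\begin{equation}\label{Q}
Q(t)=\sum_{j,k}t^k\ch I_j^k .\qedhere
\end{equation}
\end{proof}

\section{Hyperbolic submanifolds and applications to closed orbits}

A neighborhood of $Z$ is in general not biholomorphic to one in the normal
bundle. We compare the two by rescaling the normal directions and applying
semicontinuity to the complexes of Lemma~\ref{RIESZ}. In the K\"ahler case,
Braverman \cite{Br} obtained Morse-type inequalities by semicontinuity in a
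different, global, degeneration.

\begin{proof}[Proof of part 3 of Theorem~\ref{TORUS}]
We fix a weight $\xi$.

\emph{Step 1: rescaling.}
Choose $T$-invariant Hermitian metrics $|\cdot|_0$ on $N^\pm$ and replace them by
$|v|^2=\int_0^{s_1}|\phi_sv|_0^2\,ds$ with $s_1$ large. The derivative of $|v|^2$
along the linear flow is $|\phi_{s_1}v|^2_0-|v|_0^2$. For $v\ne0$ this is negative
on $N^+$ and positive on $N^-$. Write $v=(v_+,v_-)$ and
$B_c=\{v\in N:|v_+|\le c,\ |v_-|\le c\}$.

Identify a neighborhood of $Z$ in $M$ with one in $N$ by an equivariant
diffeomorphism that induces the identity on $Z$ and on the normal bundle. Identify
$E$ there, smoothly and equivariantly, with the pull-back of $E|_Z$, by a complex
linear map equal to the identity over $Z$. For small $\eps>0$, pull back the
holomorphic structures of $M$ and $E$ to the interior of $B_3$ by
$v\mapsto\eps v$. The resulting family extends smoothly to $\eps=0$, where it is
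the holomorphic structure of $N$ and of the pull-back of $E|_Z$.

Indeed, let $(z,w)$ be holomorphic coordinates on $M$ with $Z=\{w=0\}$, and let
$(\zeta,v)$ be the induced coordinates on $N$. Then $z=\zeta+O(|v|)$ and
$w=v+O(|v|^2)$. The functions $z(\zeta,\eps v)$ and $\eps^{-1}w(\zeta,\eps v)$ are
holomorphic coordinates for the structure with parameter $\eps$. They are smooth
up to $\eps=0$, where they equal $(\zeta,v)$. In the same way, a holomorphic frame
of $E$ evaluated at $(\zeta,\eps v)$ tends to its restriction to $Z$.

The action of $T$ does not depend on $\eps$. The generator $X_\eps$ of the
rescaled flow $\phi^\eps$ is obtained by applying the complex structure to a
generator of this action. So $X_\eps$ is smooth in $\eps$, and so is its lift to
the bundle. Hence there is $\eps_0>0$ such that, on $B_2$ and for
$0\le\eps\le\eps_0$,
\begin{equation}\label{block}
X_\eps|v_+|<0\ \text{ where }|v_+|\ge\tfrac12,\qquad
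X_\eps|v_-|>0\ \text{ where }|v_-|\ge\tfrac12 .
\end{equation}
We may assume that $B_{\eps_0}\subset M$ meets no $K_i$ other than $Z=K_j$.

Let $S=\{|v_+|<1,\ |v_-|\le1\}$. Let $\CC_\eps$ be the Dolbeault complex, for the
structure with parameter $\eps$, of smooth forms of weight $\xi$ on
$\{|v_+|<1,\ |v_-|<2\}$ that vanish outside $S$.

\emph{Step 2: the cohomology of $\CC_\eps$.}
We claim that
\begin{equation}\label{ident}
H^*(\CC_0)\cong H^*(N,N\setminus N^+)_\xi,\qquad
H^*(\CC_\eps)\cong\HH^*(Z)_\xi\quad\text{for small }\eps>0 .
\end{equation}
The first isomorphism is Lemma~\ref{FLOW} for $V=\{|v_+|<1\}$ and
$V'=V\setminus S$ in $N$.

For the second we work in $M$, without rescaling. Apply (\ref{block}) with
$\eps=\max(|v_+|,|v_-|)$. It shows that in $B_{\eps_0}\setminus Z$ the function
$|v_+|$ has negative derivative along $\phi$ where $|v_+|\ge|v_-|$, and $|v_-|$ has
positive derivative where $|v_-|\ge|v_+|$. Let
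$\Sigma_\eps=\{|v_+|\le|v_-|=\eps\}$. An orbit starting on $\Sigma_\eps$ therefore
stays in $\{|v_+|\le|v_-|\}$, with $|v_-|$ increasing, until it reaches
$\Sigma_{\eps_0}$. By compactness there is $\eta>0$ such that $f$ drops by at least
$\eta$ between $\Sigma_{\eps_0/2}$ and $\Sigma_{\eps_0}$. Take $\eps<\eps_0/2$ so small
that $|f-j|<\eta/2$ on $B_\eps$. Then an orbit starting on $\Sigma_\eps$ never
returns to $B_\eps$. Put
\[
V'=\bigcup_{s>0}\phi_s\bigl(\{|v_+|<|v_-|=\eps\}\bigr),\qquad V=\eps S\cup V' .
\]
These sets are open, because the flow is transverse to $\Sigma_\eps$, and they are
forward invariant. Since $V'$ misses $B_\eps$, we have $V\setminus V'=\eps S$ and
$\phi_1(\overline{V'}\cap V)\subset V'$. By Lemma~\ref{FLOW},
$H^*(\CC_\eps)\cong H^*(\hat V,\hat V')_\xi$. Now $\hat V\setminus\hat V'$ consists
of the points whose orbits eventually remain in $\eps S$. This is the stable set
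$Y_j=U_j\setminus U_{j-1}$, and (\ref{ident}) follows by excision.

\emph{Step 3: semicontinuity.}
By (\ref{block}) and compactness, there are small $\tau,\delta>0$ with the following
properties for all $\eps\le\eps_0$ and $v\in B_1$. The point $\phi^\eps_sv$ lies in
$B_{3/2}$ for $0\le s\le\tau$, and
\[
|(\phi^\eps_\tau v)_+|<1-2\delta,\qquad
|(\phi^\eps_\tau v)_-|>1+2\delta\ \text{ if }|v_-|=1 .
\]
Choose a smooth family $P_\eps,R_\eps$ as in (\ref{param}), with kernels so close to
the diagonal that on their supports the values of $|v_+|$, and those of $|v_-|$, at
the two points differ by less than $\delta$. For small $\eps$, projection identifies
the bundle of $(0,*)$-forms with the one for $\eps=0$. Let $\BB$ be the space of
$L^2$ forms of weight $\xi$ on $B=\{|v_+|\le1-\delta,\ |v_-|\le1\}$, extended by zero,
and let $r\colon\CC_\eps\to\BB$ be restriction.

For $\beta\in\BB$, the form $(\phi^\eps_\tau)^*R_\eps\beta$ is smooth on $S$ and
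vanishes near $\{|v_-|=1\}$. Its extension by zero is an element $A_\eps\beta$ of
$\CC_\eps$. In the same way $(\phi^\eps_\tau)^*P_\eps$ acts on $\CC_\eps$, and
\[
A_\eps r=(\phi^\eps_\tau)^*-[\db_\eps,(\phi^\eps_\tau)^*P_\eps].
\]
The homotopy (\ref{homotopy}) preserves the forms that vanish on the set $V'$ of
Step 2. So $A_\eps r$ acts on $H^*(\CC_\eps)$ as $\lambda=e^{\tau\hx}$.

The operators $rA_\eps$ and $r\db_\eps A_\eps$ have kernels that are continuous on
$B\times B$ and in $\eps$. They are thus compact and norm continuous in $\eps$. Choose
a circle about $\lambda$, of radius less than $\lambda$, that avoids the spectrum of
$rA_0$. For small $\eps$, the Riesz projection of $rA_\eps$ for this circle is defined
and continuous in $\eps$. By Lemma~\ref{RIESZ}, its image is a finite dimensional
complex $(F_\eps,d_\eps)$ with cohomology $H^*(\CC_\eps)$, and $d_\eps$ is continuous
in $\eps$. For small $\eps$ we therefore have $\dim F^k_\eps=\dim F^k_0$ and
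$\rk d^k_\eps\ge\rk d^k_0$. Since
\[
\sum_kt^k\bigl(\dim H^k(\CC_0)-\dim H^k(\CC_\eps)\bigr)
=(1+t)\sum_kt^k\bigl(\rk d^k_\eps-\rk d^k_0\bigr),
\]
(\ref{ident}) gives
$\sum t^k\dim H^k(\CC_0)\succeq\sum t^k\dim\HH^k(Z)_\xi$. If $Z$ is linearizable, the
family in Step 1 can be taken to be constant, and equality holds.

\emph{Step 4: the linear model.}
It remains to show that
\begin{equation}\label{model}
H^k(N,N\setminus N^+)_\xi\cong H^{k-n_Z}(Z,\OO(E\otimes\SZ))_\xi .
\end{equation}
Let $T'=S^1\times S^1$ act by scalars on the fibers of $N^+$ and $N^-$. For $\eps=0$,
Step 3 can be carried out with a $T'$-invariant $P_0$. The finite dimensional complex
$F_0$ is then the sum of its $T'$-weight spaces. So the left side of (\ref{model}) is
the direct sum, over the weights $\xi'$ of $T'$, of the cohomology of the $\xi'$-part
of the relative complex.

Fix $\xi'$. To an open set $O\subset Z$ assign the $\xi'$-part of the relative
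Dolbeault complex of $(N|_O,\,N|_O\setminus N^+)$. This is a $T$-equivariant complex
of fine sheaves on $Z$. Let $O$ be a polydisc over which $E$ and $N^\pm$ are trivial,
with fiber coordinates $y_i$ on $N^+$ and $w_i$ on $N^-$. Cover $N|_O\setminus N^+$ by
the $T'$-invariant Stein sets $\{w_i\ne0\}$. Laurent expansion in the \v Cech complex
shows that the relative cohomology is concentrated in degree $n_Z$. There it is
spanned freely, with coefficients in the holomorphic sections of $E$ over $O$, by the
monomials $y^Iw^{-J-(1,\dots,1)}$ with $|I|=a$ and $|J|=b$. Here $I,J\ge0$, and
$(a,b)$ is determined by $\xi'$. The residue pairing identifies the span of the
$w^{-J-(1,\dots,1)}$ with the dual of $\Sym^b(N^-)^*\otimes\det(N^-)^*$, independently
of the trivialization. So our complex has a single cohomology sheaf, namely
\[
\OO\bigl(E\otimes\Sym^a(N^+)^*\otimes\Sym^bN^-\otimes\det N^-\bigr)
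\]
in degree $n_Z$. Taking global sections, then the part of weight $\xi$, and summing
over $\xi'$, we obtain (\ref{model}). Both sides are finite dimensional by Step 3.
\end{proof}

\begin{ex}
Let $T=S^1$ and $x=1$, and let $u$ be a periodic point of $\phi$ that is not fixed.
Its stabilizer $\Gamma\subset\C^*$ is discrete and cocompact, and its $\C^*$-orbit is
an elliptic curve $Z=\C^*/\Gamma$. Suppose that the return map of $\phi$ has no
eigenvalue of modulus $1$ on $N_u$. Then its generalized eigenspaces define
subbundles $N^\pm$, and $Z$ is hyperbolic. A holomorphic section of weight $l$ of an
equivariant bundle over $Z$ is determined by its value at $u$, which may be any vector
on which each $\gamma\in\Gamma$ acts as $\gamma^l$. Moreover $H^0$ and $H^1$ have the
same character, by the fixed-point formula on $Z$. Therefore
\[
\mathcal P_Z(t)=(t^{n_Z}+t^{n_Z+1})\sum_{l\in\mathbb Z}c_l\,e^l,\qquad
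c_l=\dim\{v\in(E\otimes\SZ)_u:\gamma v=\gamma^lv\text{ for all }\gamma\in\Gamma\}.
\]
As in Smale's inequalities \cite{Sm}, a closed orbit contributes in two consecutive
degrees. Here the size of the contribution is the number of resonances between its
multipliers and those of $E$.
\end{ex}

\begin{ex}
Let $M$ be the Hopf manifold obtained by dividing $\C^n\setminus\{0\}$ by
$\mathrm{diag}(q_1,\dots,q_n)$, where $n\ge2$ and $|q_i|=e^{-l_i}<1$. Let $S^1$ act with
non-zero weights $k_i$ such that $k_1/l_1<\dots<k_n/l_n$, and let $x=1$. There are no
fixed points, so the results of \cite{Wu,WZ,Wu2} do not apply. The functions
$l_i^{-1}\log|z_i|-l_j^{-1}\log|z_j|$ descend to $M$ and change along $\phi$ at the
constant rate $k_j/l_j-k_i/l_i$. It follows that the images
$Z_j=\C^*/q_j^{\mathbb Z}$ of the coordinate axes form a Morse decomposition, and that
$Z_j$ is hyperbolic of index $j-1$. Thus (\ref{strong}) bounds the cohomology of every
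equivariant bundle on $M$ by cohomology on $n$ elliptic curves.

For instance, let $E$ be trivial of rank one and let the $q_i$ be multiplicatively
independent. Then $\mathcal S_{Z_j}$ is a sum of flat line bundles whose multipliers are
monomials in the $q_i$ with $i\ne j$. The only trivial one is the summand $a=b=0$ for
$j=1$, and the others have no cohomology. So the left side of (\ref{strong}) is $1+t$.
Since $H^0\ne0$, equality holds, and we recover the classical values $H^0=H^1=\C$ and
$H^k=0$ for $k>1$.
\end{ex}

\section{Necessity of the no-cycle condition}

In this section $x$ lies in an action chamber, and we read (\ref{strong}) and
(\ref{weak}) with $Z$ running over the components of $M^T$, whether or not these form a
Morse decomposition. Wu \cite[Proposition 4.1]{Wu} showed that (\ref{strong}) then fails
for a line bundle over the smooth complete toric threefold of Jurkiewicz \cite{J}. That
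bundle satisfies the weak inequalities, and he raised the possibility that these remain
true on non-K\"ahler manifolds. Another bundle over the same threefold shows that they
do not.

\begin{prop}\label{CE}
There are an equivariant line bundle $L$ over the Jurkiewicz threefold $M$ and an action
chamber such that the weight $0$ occurs in $H^2(M,\OO(L))$ but does not occur in $\chi_p$
for any fixed point $p$ of index $2$. Hence the weak inequalities fail.
\end{prop}

\begin{proof}
We need the following features of the fan, which is described in \cite[Figure 4.1]{Wu}.
Among its ray generators are
\[
a=(1,0,0),\quad d=(0,-2,-1),\quad e=(-1,0,-2),\quad f=(-2,-1,0),\quad g=(-1,-2,-1).
\]
No cone contains all three vectors of $I=\{d,e,f\}$. The maximal cones containing two of
them are $\langle a,d,f\rangle$, $\langle g,d,f\rangle$ and their images under cyclic
permutations of the coordinates. These permutations preserve $I$.

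Let $D_v$ be the invariant divisor of the ray $v$. Put $D=D_d+D_e+D_f$, and let
$\OO(L)=\OO(-D)$ with its natural action as an ideal sheaf. The structure sheaf of a
complete toric variety has no higher cohomology \cite[\S3.5]{F}. So
$H^2(M,\OO(L))\cong H^1(D,\OO_D)$. The three components of $D$ meet pairwise in projective
lines and have no common point. The exact sequence
\[
0\to\OO_D\to\bigoplus_{v\in I}\OO_{D_v}\to
\bigoplus_{\{v,v'\}\subset I}\OO_{D_v\cap D_{v'}}\to0
\]
identifies $H^1(D,\OO_D)$ with the first cohomology of the boundary of a triangle. This is
$\C$, with the trivial action of $T$.

Let $p$ be the fixed point of a maximal cone with generators $v_1,v_2,v_3$. We use the
convention in which the isotropy weights $\lambda_1,\lambda_2,\lambda_3$ at $p$ are the
dual basis. Then $L_p$ has weight $-\sum_{v_i\in I}\lambda_i$. Write $x=\sum x_iv_i$. By
(\ref{chi}), the weight $0$ occurs in $\chi_p$ exactly when
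\[
\{i:x_i<0\}=\{i:v_i\in I\}.
\]
If moreover $n_p=2$, the cone must contain two vectors of $I$, both with negative
coefficients in $x$. But
\[
(1,1,1)=3a-d+f=-3g+2d+f .
\]
In both expansions the coefficient of $f$ is positive. By cyclic symmetry, none of the six
cones qualifies when $x$ is a generic point close to $(1,1,1)$.
\end{proof}

We now show that a cycle always causes such a failure, once a trivial factor is allowed.
Let $M$ be a smooth complete algebraic variety of dimension $n$ with an algebraic action of
$T^\C$, and let $x$ be an integral point of an action chamber. The stationary points of
$\phi$ are exactly the points of $M^T$. Indeed, each component of the stationary set meets
$M^T$ by Borel's fixed point theorem, and there the two manifolds have the same tangent
space. By completeness, every orbit of $\phi$ has limits in $M^T$ at both ends.

For components $Z,Z'$ of $M^T$, write $Z\to Z'$ if some non-constant orbit runs from $Z$ to
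$Z'$. A \emph{cycle} is a chain $Z_1\to\dots\to Z_l\to Z_1$ with $l\ge1$. The absence of
cycles is equivalent to the filterability of the Bia\l ynicki-Birula decomposition
(\cite{CaS}; see also \cite{GL}). Let $T$ act trivially on $\PP^n$.

\begin{thm}\label{CONV}
The following statements are equivalent.
\begin{enumerate}
\item There are no cycles in $M$.
\item The strong inequalities (\ref{strong}) hold for every equivariant holomorphic vector
bundle over $M\times\PP^n$.
\item The weak inequalities (\ref{weak}) hold for every equivariant holomorphic vector
bundle over $M\times\PP^n$.
\end{enumerate}
\end{thm}

That 1 implies 2 is the theorem of \cite{Wu2}, recovered in Remark~\ref{OLD}, and 2 clearly
implies 3. The new assertion is that 3 implies 1. The count of weights in Step 2 below is
of the kind used in \cite{Te,HL}. Step 3 is a global version of the construction by which
Eisenbud and Schreyer \cite{ES} realize a free complex as a direct image.

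\begin{proof}
Assume that there is a cycle.

\emph{Step 1: a cycle of invariant curves.}
Suppose that the orbit of $u$ runs from $Z$ to $Z'$. The normalization $Y$ of the closure of
$T^\C u$ is a complete toric variety for a quotient of $T^\C$. Let $\bar x$ be the image of
$x$ in the space of its fan. It lies in the span of no wall. Otherwise the invariant curve
of that wall would map to a curve in $M$ that is stationary for $\phi$ but is not in $M^T$.
A generic line parallel to $\bar x$ meets only maximal cones and walls, and it passes from
the cone containing $-\bar x$ to the cone containing $\bar x$. The walls that it crosses give
a chain of invariant curves, each traversed in the direction of the flow, joining the two
limits of the orbit of $u$.

So there is a cycle all of whose arrows come from $T$-invariant curves. Take a shortest one.
It consists of distinct components $Z_i$ and finite equivariant maps
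$\gamma_i\colon\PP^1\to M$, for $i\in\mathbb Z/l$, with $\gamma_i(\infty)\in Z_i$ and
$\gamma_i(0)\in Z_{i+1}$. On each $\PP^1$ the flow runs from $\infty$ to $0$. So the coordinate
function $z$ is a weight vector of negative height.

\emph{Step 2: a coherent sheaf.}
Let $\FF\subset\bigoplus_i(\OO_{Z_i}\oplus\gamma_{i*}\OO_{\PP^1})$ be the equivariant coherent
sheaf of tuples $(g_i,h_i)$ satisfying
\[
h_i(\infty)=g_i(\gamma_i(\infty)),\qquad h_i(0)=g_{i+1}(\gamma_i(0)).
\]
The constant $1$ is a non-zero section of $\FF$ of weight $0$. For a component $Z$ of $M^T$
and an equivariant coherent sheaf $\mathcal G$ near $Z$, let $\mathcal T_q(\mathcal G)$ be the
part of weight $0$ of $\mathit{Tor}^{\OO_M}_q(\mathcal G,\OO_Z)\otimes\SZ$. We claim that
$\mathcal T_q(\FF)=0$ unless $Z=Z_i$ for some $i$ and $q=n_Z$, and that in this case
$\mathcal T_q(\FF)$ is the ideal sheaf $\mathcal I\subset\OO_Z$ of the point $\gamma_i(\infty)$.

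The other components do not meet the support of $\FF$, so let $Z=Z_i$. In a small analytic
neighborhood of $Z$, the sheaf $\FF$ has a filtration with three quotients. They are the
functions on the branch of $\gamma_{i-1}$ at $0$ that vanish at $0$, the sheaf $\mathcal I$,
and the functions on the branch of $\gamma_i$ at $\infty$. In coordinates in which $T$ acts
linearly, $\mathit{Tor}_*(\mathcal G,\OO_Z)$ is the homology of the Koszul complex
$\mathcal G\otimes\bigwedge^*N^*$. Every weight of $\bigwedge^*N^*\otimes\SZ$ has negative
height, apart from that of the trivial summand $\bigwedge^{n_Z}(N^-)^*\otimes\det N^-$.

For $\mathcal I$ the Koszul differential is zero. So $\mathcal T_{n_Z}(\mathcal I)=\mathcal I$
and the other $\mathcal T_q(\mathcal I)$ vanish. The first quotient has the stalk $z\C\{z\}$,
whose weights have negative height, so all its $\mathcal T_q$ vanish. The third has the stalk
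$\C\{z^{-1}\}$, which fits into the exact sequence
\[
0\to\C\{z^{-1}\}\to\C\{z^{-1}\}[z]\to z\C[z]\to0 .
\]
One of the equations of $Z$ acts invertibly on the field in the middle, whose Koszul complex
is therefore acyclic. The weights of the last term have negative height. Hence all
$\mathcal T_q$ of the third quotient vanish as well. The claim follows from the long exact
sequences of $\mathit{Tor}$.

\emph{Step 3: a vector bundle.}
On a smooth variety, every $T^\C$-equivariant coherent sheaf is a quotient of an equivariant
vector bundle \cite{Th}. An $n$-th syzygy is locally free, so there is an equivariant
resolution $0\to E^0\to\dots\to E^n\to\FF\to0$ by vector bundles. Call its differential $d$.

Let $\Omega^j$ be the bundle of holomorphic $j$-forms on $\PP^n$. Multiplication by the
Fubini--Study form is a $\db$-closed $(0,1)$-form $\omega$ with values in
$\bigoplus_j\mathrm{Hom}(\Omega^j,\Omega^{j+1})$. Since $d^2=0$, the operator
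$\db+d\otimes\omega$ has square zero. It thus defines a $T$-invariant holomorphic structure on
\[
\tilde E=\bigoplus_{j=0}^nE^j\boxtimes\Omega^j\longrightarrow M\times\PP^n .
\]
Let $\omega_j$ be the $\Omega^j$-valued $(0,j)$-form obtained by applying $\omega$ to $1$ a total
of $j$ times. Its class spans $H^*(\PP^n,\Omega^j)$. Sending an $E^j$-valued form $\alpha$ to
$\alpha\wedge\omega_j$ defines a chain map from the total Dolbeault complex of $E^\bullet$ to the
Dolbeault complex of $\tilde E$. It respects the filtrations by $j$. By the K\"unneth formula it
is a quasi-isomorphism on the graded pieces, and hence it is a quasi-isomorphism. The same
argument applies over $Z$ after tensoring with $\SZ$. We obtain
\begin{align*}
H^n(M\times\PP^n,\OO(\tilde E))&\cong\mathbb H^n(M,E^\bullet)=H^0(M,\FF),\\
H^{n-n_Z}(Z\times\PP^n,\OO(\tilde E\otimes\SZ))_0&\cong
\mathbb H^{n-n_Z}\bigl(Z,(E^\bullet|_Z\otimes\SZ)_0\bigr).
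\end{align*}
The first group contains the weight $0$. The complex in the second line has the cohomology
sheaf $\mathcal T_q(\FF)$ in degree $n-q$. By Step 2, the second group is either zero or
$H^0(Z,\mathcal I)$, and the latter vanishes because $Z$ is compact and connected. So
(\ref{weak}) fails for $\tilde E$ in degree $n$ and weight $0$.
\end{proof}

\begin{rmk}
Proposition~\ref{CE} shows that the factor $\PP^n$ is not needed for the Jurkiewicz threefold.
We do not know whether it can always be omitted.
\end{rmk}

\section{Morse inequalities for non-Abelian multiplicities}

Now let $G$ be any compact connected Lie group acting on $M$ and $E$, and let $x\in\gt$ be
regular. Let $\Delta^+$ be the set of roots of positive height, $\rho$ their half sum, and $W$
the Weyl group. For $\nu\in\mathcal L^*$, let $L(\nu)$ be the irreducible $\g$-module of highest
weight $\nu$. For dominant $\Lambda$ the module $L(\Lambda)$ is an irreducible representation of
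$G$, and we denote its multiplicity in $H^k$ by $m^k_\Lambda$. For a formal character $q$, put
\[
\mathrm m_\Lambda(q)=\sum_{w\in W}\det w\;q_{\Lambda+\rho-w\rho}.
\]
By the Weyl denominator formula, this is the coefficient of $e^\Lambda$ in
$q\prod_{\alpha\in\Delta^+}(1-e^{-\alpha})$. It can be negative even if $q\ge0$. The following
standard fact about highest weight modules says that this does not happen for the character
of a $\g$-module.

\begin{lemma}\label{CATO}
Let $V$ be a $\g$-module that is the direct sum of finite dimensional weight spaces $V_\xi$,
$\xi\in\mathcal L^*$, and has an admissible character. Then $\ch V$ is a locally finite sum
$\sum_\nu c_\nu\ch L(\nu)$ with $c_\nu\in\mathbb N$, and $\mathrm m_\Lambda(\ch V)=c_\Lambda$ for
every dominant $\Lambda$.
\end{lemma}

\begin{proof}
If $V\ne0$, it has a weight $\nu$ of maximal height. A vector of this weight is killed by the
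positive root vectors, so $V$ has $L(\nu)$ as a subquotient. Thus $\ch V=\ch L(\nu)+\ch V'$, where
$V'$ is the direct sum of a submodule and a quotient of $V$. Repeat this with $V'$. By
admissibility, the weights above any given height are exhausted after finitely many steps. This
proves the first assertion.

By \cite[\S24.2]{Hu}, $\ch L(\nu)\prod(1-e^{-\alpha})$ is an integral combination of those $e^\mu$
for which $\mu\le\nu$ and $\mu+\rho\in W(\nu+\rho)$, and the coefficient of $e^\nu$ is $1$. Suppose
that such a $\mu$ is dominant. Then $\mu+\rho$ is the highest element of its $W$-orbit, so
$\nu\le\mu$ and hence $\nu=\mu$. Therefore $\mathrm m_\Lambda(\ch L(\nu))$ is $1$ if $\nu=\Lambda$
and $0$ otherwise.
\end{proof}

\begin{thm}\label{NONAB}
Let $G$ act holomorphically on a compact complex manifold $M$ and on $E$, and let
$K_1,\dots,K_m$ be a Morse decomposition for a regular $x\in\gt$. Then every coefficient of
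$\mathcal M_j(t)$, and of the error term $Q(t)$ in (\ref{general}), has the form
$\sum_\nu c_\nu\ch L(\nu)$ with $c_\nu\in\mathbb N$. For each dominant weight $\Lambda$ we have
$\mathrm m_\Lambda(\mathcal M_j(t))\ge0$ and
\begin{equation}\label{nonab}
\sum_{j=1}^m\mathrm m_\Lambda(\mathcal M_j(t))\ \succeq\ \sum_{k=0}^nt^k\,m^k_\Lambda .
\end{equation}
For a linearizable hyperbolic submanifold $K_j=Z$, the $j$-th term is
$\mathrm m_\Lambda(\mathcal P_Z(t))$. In particular, suppose that $M$ is K\"ahler, that the action
is Hamiltonian with $M^T$ finite, and that $x$ lies in an action chamber. Then the integers
$\mathrm m_\Lambda(\chi_p)$ given by (\ref{chi}) are non-negative, and
\begin{equation}\label{nonabiso}
\sum_{p\in M^T}t^{n_p}\,\mathrm m_\Lambda(\chi_p)
=\sum_{k=0}^nt^k\,m^k_\Lambda+(1+t)Q_\Lambda(t),\qquad Q_\Lambda(t)\in\mathbb N[t].
\end{equation}
\end{thm}

\begin{proof}
The sets $U_j$ need not be $G$-invariant. However, the operators $\vartheta'(y)$, $y\in\g$, are
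differential operators, so they define a representation of $\g$ on the forms over any open set.
It commutes with $\db$ and with restriction. Over a $T$-invariant open set, a root vector for
$\alpha$ takes forms of weight $\xi$ to forms of weight $\xi+\alpha$. By (\ref{cartan}), $h\in\gt$
acts as $\langle\xi,h\rangle$ on the absolute and relative cohomology of weight $\xi$. Thus
(\ref{les}) is an exact sequence of $\g$-modules that are the direct sums of their weight spaces.
Their characters are admissible by the proof of Theorem~\ref{TORUS}.

Lemma~\ref{CATO} therefore applies to $\HH^k(K_j)$, to $H^k$, and to the submodules
$I^k_j\subset\HH^{k+1}(K_j)$. In view of (\ref{Q}), this proves the first assertion and gives
$\mathrm m_\Lambda(\mathcal M_j(t))\ge0$, $\mathrm m_\Lambda(\ch H^k)=m^k_\Lambda$ and
$\mathrm m_\Lambda(Q(t))\ge0$. Applying $\mathrm m_\Lambda$ to (\ref{general}) yields (\ref{nonab}).
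The remaining assertions follow from part 3 of Theorem~\ref{TORUS} and Remark~\ref{OLD}.
\end{proof}

\begin{rmk}
The identity in \cite[Theorem 5.10]{Wu} is obtained by multiplying the torus inequalities by
$\prod(1-e^{-\alpha})$ and grouping the fixed points into $W$-orbits. The coefficient of
$e^\Lambda$ in it is the equation in (\ref{nonabiso}), but without information on the sign of
$Q_\Lambda$. The positivity of $Q_\Lambda$ gives
\[
\sum_{n_p=k}\mathrm m_\Lambda(\chi_p)-\sum_{n_p=k\pm1}\mathrm m_\Lambda(\chi_p)
\ \le\ m^k_\Lambda\ \le\ \sum_{n_p=k}\mathrm m_\Lambda(\chi_p).
\]
The action of $\g$ on local cohomology goes back to Kempf \cite{K}, and it appears for flag
manifolds in \cite{Wu2}. Tchoudjem \cite{Tc1,Tc2} used the multiplicities of finite dimensional
modules in local cohomology to study line bundles over group compactifications and complete
symmetric varieties. The proof above applies that idea to the groups $\HH^k(K_j)$.
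\end{rmk}

\begin{ex}
Let $M=G/T$, with the complex structure whose isotropy weights at the base point are $\Delta^+$.
Let $E$ be the homogeneous line bundle with weight $\lambda$ at that point. The fixed point $wT$
has index $l(w)$, the length of $w$, and
\[
\chi_{wT}\prod_{\alpha\in\Delta^+}(1-e^{-\alpha})=e^{w(\lambda+\rho)-\rho}.
\]
So the left side of (\ref{nonabiso}) is $t^{l(w)}$ if $w(\lambda+\rho)=\Lambda+\rho$ for some $w$,
which is then unique, and it is $0$ otherwise. This forces $Q_\Lambda=0$, and (\ref{nonabiso})
becomes the Borel--Weil--Bott theorem.

The inequalities of \cite{Wu} do not determine these groups. Take $G=SU(3)$ with simple roots
$\alpha_1,\alpha_2$, and let $\lambda=2\alpha_1+\alpha_2$. Then $H^0=L(\lambda)$ is the third
symmetric power of the standard representation, and the other groups vanish. The weight $0$ has
multiplicity $1$ in $H^0$. It has multiplicity $2$ in the term of index $0$, since
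$\lambda=\alpha_1+\alpha_1+\alpha_2=\alpha_1+(\alpha_1+\alpha_2)$. Hence $Q(t)-1\ge0$, and by
$W$-symmetry this holds for every chamber. The false values $H^0=L(\lambda)\oplus\C$, $H^1=\C$
therefore satisfy Theorems 2.2 and 5.10 of \cite{Wu} for all chambers at once. They violate
(\ref{nonabiso}) for $\Lambda=0$.
\end{ex}

\end{document}
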